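\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
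\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\im}{Im}

\title[Degree bounds for Kronecker coefficients]{Degree bounds and stable ranges\\ for Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam and Snowden proved Stembridge's stability conjecture by realizing the Kronecker coefficients along a ray as the Hilbert function of a finitely generated module over a finitely generated algebra. We bound the degrees of the generators of both, and show that the bounds are optimal up to a constant power. This gives a linear stable range for every stable triple, and a test for stability that uses two Kronecker coefficients. The main tool is a degree bound for semi-invariants of a connected reductive group that is polynomial in the dimension and in the minors of the matrix of weights. It also shows that the top degree of a minimal generator for the invariants of $\ell\times\ell\times\ell$ tensors is $2^{\Theta(\ell)}$.
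\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stable triples}

Write $\bM_\lambda$ for the irreducible complex representation of $S_n$ indexed by a partition $\lambda$ of $n$. The {\bf Kronecker coefficient} $g_{\lambda,\mu,\nu}$ is the dimension of $\bK_{\lambda,\mu,\nu}=\Hom_{S_n}(\bM_\lambda,\bM_\mu\otimes\bM_\nu)$. By a {\bf triple} we mean three partitions of the same size. Following Stembridge \cite{stembridge}, a triple $(\alpha,\beta,\gamma)$ is {\bf stable} if $g_{\alpha,\beta,\gamma}>0$ and the sequence $g_{d\alpha+\lambda,d\beta+\mu,d\gamma+\nu}$ is eventually constant in $d$ for every triple $(\lambda,\mu,\nu)$. He conjectured that this happens exactly when $g_{d\alpha,d\beta,d\gamma}=1$ for all $d>0$.

Sam and Snowden \cite{SS} proved the conjecture by studying
\[
B_{\alpha,\beta,\gamma}=\bigoplus_{d\ge0}\bK_{d\alpha,d\beta,d\gamma},\qquad
N_{\alpha,\beta,\gamma}^{\lambda,\mu,\nu}=\bigoplus_{d\ge0}\bK_{d\alpha+\lambda,d\beta+\mu,d\gamma+\nu}.
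\]
Their main theorem says that the first space is a finitely generated graded domain, and that the second is a finitely generated torsion-free module over it. It does not locate the generators. So it does not say when a stable sequence becomes constant, or how many values of $d$ must be tested in Stembridge's criterion. We answer these questions here, up to a constant power.

\subsection{Statement of results}

Fix positive integers $b$ and $c$, and put
\[
H=\binom{b+c}{b},\qquad D=10^6H^{24}.
\]
Let $(\alpha,\beta,\gamma)$ be a triple with $\ell(\beta)\le b$ and $\ell(\gamma)\le c$. Let $(\lambda,\mu,\nu)$ be any triple, of size $n$.

\begin{theorem}\label{mainthm}
With this notation:
\begin{enumerate}[\rm (a)]
\item The algebra $B_{\alpha,\beta,\gamma}$ is generated in degrees $\le D$.
\item The module $N_{\alpha,\beta,\gamma}^{\lambda,\mu,\nu}$ is generated in degrees $\le 3Hn+D^2$.
\item If $g_{d\alpha,d\beta,d\gamma}=1$ for all $d>0$, then $g_{d\alpha+\lambda,d\beta+\mu,d\gamma+\nu}$ is constant for $d\ge 3Hn$.
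\end{enumerate}
\end{theorem}

These bounds do not depend on the sizes of the parts of $\alpha,\beta,\gamma$, or on the lengths of $\lambda,\mu,\nu$.

\begin{corollary}\label{maincor}
The triple $(\alpha,\beta,\gamma)$ is stable if and only if $g_{\alpha,\beta,\gamma}=g_{D\alpha,D\beta,D\gamma}=1$. Moreover, if $g_{d\alpha,d\beta,d\gamma}>0$ for some $d>0$, then this holds for some $0<d\le D$.
\end{corollary}

\begin{proof}
Suppose that both coefficients are $1$, and let $t$ span the degree one part of $B=B_{\alpha,\beta,\gamma}$. Multiplication by $t$ is injective, so $t^d$ spans $B_d$ for $d\le D$. Thus $B=\bC[t]$ by (a), and the triple is stable by (c). The converse is the known direction of Stembridge's criterion \cite[\S4.1]{SS}. The last assertion follows from (a).
\end{proof}

A positive power of $H$ is needed in each of these statements.

\begin{theorem}\label{lowerthm}
Let $b\ge c\ge8$. There is an integer $h\ge H^{1/64}$ such that each of the following holds, for all $d\ge0$, for some triple $(\alpha,\beta,\gamma)$ with $\ell(\beta)\le b$ and $\ell(\gamma)\le c$.
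\begin{enumerate}[\rm (a)]
\item $g_{d\alpha,d\beta,d\gamma}=1+\lfloor d/h\rfloor$.
\item $g_{d\alpha,d\beta,d\gamma}$ is $1$ if $h$ divides $d$, and $0$ otherwise.
\item The triple is stable, and $g_{d\alpha+(k,k),\,d\beta+(2k),\,d\gamma+(k,k)}=1+\min(k,\lfloor d/h\rfloor)$ for all $k\ge0$.
\end{enumerate}
\end{theorem}

So for $b,c\ge8$, the worst case of each of the following is $H^{\Theta(1)}$: the generation degree of the algebra, the number of initial terms needed to recognize stability, the first $d$ with $g_{d\alpha,d\beta,d\gamma}>0$, and the slope in $n$ of the stable range and of the generation degree of the module. We do not determine the best exponents.

Theorem~\ref{mainthm} rests on a general result in invariant theory. Let $G$ be a connected complex reductive group with maximal torus $T$. Let $E$ be a representation of dimension $m\ge1$, with weights $w_1,\dots,w_m$ in the character lattice $X^*(T)$. Define $\Delta=\Delta(E)$ to be the largest order of a torsion element in any of the groups
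\[
X^*(T)\big/\textstyle\sum_{i\in S}\bZ w_i,\qquad S\subset\{1,\dots,m\}.
\]
If all minors of the matrix of weights are at most $C\ge1$ in absolute value, then $\Delta\le C$. For a character $\chi$ of $G$, put
\[
B(\chi)=\bigoplus_{d\ge0}B(\chi)_d,\qquad B(\chi)_d=\{f\in\bC[E]\mid f(gv)=\chi(g)^df(v)\text{ for all }g,v\}.
\]
A vector is {\bf semistable} if some $f\in B(\chi)_d$ with $d>0$ does not vanish on it.

\begin{theorem}\label{genthm}
Assume that a central one-parameter subgroup of $G$ acts on $E$ with positive weights. Then for every character $\chi$:
\begin{enumerate}[\rm (a)]
\item If $v$ is semistable, then $f(v)\ne0$ for some $f\in B(\chi)_d$ with $0<d\le10^6m^5\Delta^6$.
\item The algebra $B(\chi)$ is generated in degrees $\le(10m\Delta)^6$.
\end{enumerate}
\end{theorem}

This covers the ring $\bC[V]^G$ for every representation $V$ of a connected reductive group: use the group $G\times\bC^*$ and its second projection.

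\begin{corollary}\label{tensorcor}
The top degree of a minimal generator of $\bC[\bC^\ell\otimes\bC^\ell\otimes\bC^\ell]^{\SL_\ell^3}$ lies between $\ell\,2^{\ell-1}$ and $\ell\,(10\ell^34^\ell)^6$.
\end{corollary}

\subsection{Related work}

Paradan \cite{paradan} extended the theorem of Sam and Snowden to other groups. Pelletier \cite{pelletier} reproved it, and obtained a stable range from an inclusion of semistable loci, which he made explicit for particular triples. We use such a comparison of semistable loci in \S\ref{sec:proof}. For Murnaghan's triple $((1),(1),(1))$, sharper ranges than ours are known \cite{BOR}. The examples in Theorem~\ref{lowerthm} start from the additive matrices used by Manivel \cite{manivel} and Vallejo \cite{vallejo}.

Derksen's general degree bound \cite{derksen} is exponential in $\dim G$, and gives $2^{O(\ell^2)}$ in Corollary~\ref{tensorcor}. For weights of bounded length, $\Delta$ is at most exponential in the rank of $G$. Derksen and Makam \cite{DM2} proved lower bounds of the form $2^{\Omega(\ell)}$ for tuples of tensors and of cubic forms, and Theorem~\ref{genthm} shows that this is the true order of growth. Polynomial bounds were known for matrix semi-invariants \cite{DM1}, and bounds independent of the character were known for moduli of quiver representations \cite{quiver}. Minors of the weight matrix are used in \cite{BFG} to estimate the weight margin.

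The passage from (a) to (b) in Theorem~\ref{genthm} follows the pattern of \cite{derksen}. For (a), we bound from below the degree of every subvariety of $\Proj B(\chi)$, and then apply the method of Angehrn and Siu \cite{AS}. The bound on degrees follows Gromov's strategy for systolic inequalities \cite{gromov}: topology forces the subvariety to have large Urysohn width, and large width forces large volume.

\subsection{Outline of paper}

The results that we quote are collected in \S\ref{sec:bg}. We prove Theorem~\ref{genthm} in \S\ref{sec:gen}, Theorem~\ref{mainthm} in \S\ref{sec:proof}, and Theorem~\ref{lowerthm} in \S\ref{sec:lower}. Corollary~\ref{tensorcor} and a Littlewood--Richardson version appear in \S\ref{sec:rmk}.

\section{Background}\label{sec:bg}

\subsection{The quotient and its metric}\label{ss:quot}

Let $G$, $E$, $\chi$ be as in Theorem~\ref{genthm}, and put $B=B(\chi)$. If $\chi$ is not positive on the given one-parameter subgroup, then $B$ is $\bC$ or $\bC[t]$ and the theorem is clear. So we assume that it is positive, and that $B\ne\bC$. Then $B$ is a subring of $\bC[E]$ with $B_0=\bC$. It is also the invariant ring of $E\oplus\chi^{-1}$, so it has rational singularities \cite{boutot}.

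The variety $Y=\Proj B$ is projective of dimension $<m$, and $\pi\colon E^{\sst}\to Y$ is a good quotient. Fix a multiple $e$ of $\Delta!$ such that $B_e$ generates $\bigoplus_dB_{de}$. Let $L$ be the ample $\bQ$-divisor class for which $eL$ is the class of $\cO_Y(e)$.

Let $K\subset G$ be a maximal compact subgroup such that $T\cap K$ is a maximal torus of $K$. Write $\fk\subset\fg$ for the Lie algebras. Choose a $K$-invariant Hermitian inner product on $E$, linear in the first variable, and put
\[
M=\{v\in E\mid\langle\xi v,v\rangle=d\chi(\xi)\text{ for all }\xi\in\fg\}.
\]
The equation coming from the central one-parameter subgroup shows that $M$ is compact. By King's form of the Kempf--Ness theorem \cite[\S6]{king}, the orbits meeting $M$ are exactly the closed orbits of $E^{\sst}$, and each meets $M$ in one $K$-orbit. So $M/K\to Y$ is a homeomorphism. We give $Y$ the {\bf quotient metric}: for $u,v\in M$, the distance from $\pi(u)$ to $\pi(v)$ is $\min_{g\in K}|gu-v|$.

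\subsection{Vanishing and Koszul complexes}

The next two lemmas are standard. In both, a reductive group $G$ acts on a variety $X$, and $\cL,\cL'$ are equivariant line bundles.

\begin{lemma}\label{lem:van}
Suppose that $A=\bigoplus_{d\ge0}\rH^0(X;\cL^d)^G$ is finitely generated, has rational singularities, and has $A_0=\bC$. Suppose that $X_f=\{f\neq0\}$ is affine for each homogeneous $f\in A_+$, and let $X^{\sst}$ be the union of these sets. Then for $d\ge1$ and $j\ge1$,
\[
\rH^0(X^{\sst};\cL^d)^G=A_d,\qquad \rH^j(X^{\sst};\cL^d)^G=0.
\]
If in addition $j\ge\dim A$, the vanishing holds for all $d\in\bZ$.
\end{lemma}

\begin{proof}
Cover $X^{\sst}$ by the $X_f$ for $f$ in a generating set of $A$. The invariant part of the \v{C}ech complex of $\cL^d$, augmented by $A_d$, computes the local cohomology $\rH^\bullet_{A_+}(A)_d$. This vanishes above cohomological degree $\dim A$. It vanishes altogether for $d\ge1$, because either $A=\bC$ or $A$ is Cohen--Macaulay with negative $a$-invariant \cite{flenner,watanabe}.
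\end{proof}

\begin{lemma}\label{lem:koszul}
Let $f_i\in\rH^0(X;\cL^{e_i})^G$, for $1\le i\le s$, have no common zero. Put $e_I=\sum_{i\in I}e_i$. Suppose that $\rH^{j}(X;\cL'\otimes\cL^{-e_I})^G=0$ whenever $j\ge1$ and $|I|=j+1$. Then
\[
\rH^0(X;\cL')^G=\sum_if_i\cdot\rH^0(X;\cL'\otimes\cL^{-e_i})^G.
\]
\end{lemma}

\begin{proof}
The Koszul complex of the $f_i$, twisted by $\cL'$, is exact. Break it into short exact sequences and take the invariant part of cohomology.
\end{proof}

\subsection{Three theorems from geometry}

The {\bf Hausdorff content} $\HC_n(Z)$ of a compact metric space $Z$ is the infimum of $\sum r_i^n$ over all coverings of $Z$ by balls of radii $r_i$. The following is the inequality $\mathrm{UW}_{n-1}\le8n\HC_n^{1/n}$ for Urysohn width. It sharpens results of Guth, of Liokumovich--Lishak--Nabutovsky--Rotman, and of Papasoglu.

\begin{theorem}[Nabutovsky \cite{nabutovsky}]\label{thm:width}
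If $8n\HC_n(Z)^{1/n}<r$, then $Z$ has a finite cover by open sets of diameter $<r$, no $n+1$ of which have a common point.
\end{theorem}

A normal projective variety $X$ is of {\bf Fano type} if there is an effective $\bQ$-divisor $\Gamma$ such that $(X,\Gamma)$ is klt and $-(K_X+\Gamma)$ is ample.

\begin{theorem}[Braun--Greb--Langlois--Moraga {\cite[Corollary~3]{BGLM}}]\label{thm:fano}
The GIT quotient of a variety of Fano type by a reductive group, with respect to an ample linearized line bundle, is of Fano type.
\end{theorem}

\begin{theorem}[Koll\'ar {\cite[Theorem~6.4]{kollar}}]\label{thm:AS}
Let $(X,\Gamma)$ be a projective klt pair, $y\in X$ a point, and $A$ an ample $\bQ$-Cartier $\bQ$-divisor. Suppose that $(A^k\cdot Z)>\binom{\dim X+1}{2}^k$ for every irreducible subvariety $Z\ni y$ of dimension $k>0$. Then there is an effective $\bQ$-Cartier $\bQ$-divisor $\Gamma'\equiv tA$, with $0<t\le1$, such that $y$ is an isolated point of the non-klt locus of $(X,\Gamma+\Gamma')$.
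\end{theorem}

\section{Proof of Theorem~\ref{genthm}}\label{sec:gen}

We keep the notation of \S\ref{ss:quot}.

\subsection{Approximate stabilizers}

Let $Q\subset\bR/2\pi\bZ$ be the set of elements of order at most $\Delta$. For $u,v\in M$ and $g\in K$, define
\[
\tau(u,v,g)=\im\langle gu,v\rangle-\arg\chi(g)\in\bR/2\pi\bZ.
\]

\begin{lemma}\label{lem:key}
If $v\in M$, $g\in K$, and $|gv-v|\le\epsilon\le1$, then $\tau(v,v,g)$ is within $5\sqrt m\,\epsilon$ of $Q$.
\end{lemma}

\begin{proof}
Replacing $(v,g)$ by $(kv,kgk^{-1})$ with $k\in K$, we may assume that $g\in T$. Write $v=(v_i)$ in an orthonormal weight basis, and put $p_i=|v_i|^2$. Since $v\in M$, we have $\chi|_T=\sum p_iw_i$ in additive notation. Write $w_i(g)=\exp(\ri\delta_i)$ with $|\delta_i|\le\pi$. As $|\exp(\ri\delta_i)-1|\ge2|\delta_i|/\pi$, we get $\sum p_i\delta_i^2\le\pi^2\epsilon^2/4$. Hence
\begin{equation}\label{eq:sin}
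\Big|\im\langle gv,v\rangle-\sum p_i\delta_i\Big|=\Big|\sum p_i(\sin\delta_i-\delta_i)\Big|\le\pi^2\epsilon^2/8.
\end{equation}

Write $p_i=n_i+p_i'$ with $n_i\in\bZ$ and $0\le p'_i<1$. Then $\chi'=\sum p_i'w_i$ lies in $X^*(T)$. Minimize $\sum q_i|\delta_i|$ over the polyhedron $\{q\in\bR_{\ge0}^m\mid\sum q_iw_i=\chi'\}$. The minimum is attained at a vertex $q$, and the $w_i$ with $q_i\ne0$ are linearly independent. Modulo their $\bZ$-span, $\chi'$ has some finite order $h\le\Delta$. So all $hq_i$ are integers. Evaluating $h\chi=\sum h(n_i+q_i)w_i$ at $g$ gives
\[
\sum(n_i+q_i)\delta_i-\arg\chi(g)\in Q.
\]
By the minimality of $q$ and the Cauchy--Schwarz inequality,
\[
\Big|\sum(p_i'-q_i)\delta_i\Big|\le2\sum p_i'|\delta_i|\le2\sqrt m\Big(\sum p_i\delta_i^2\Big)^{1/2}\le\pi\sqrt m\,\epsilon.
\]
Now combine this with \eqref{eq:sin}, and note that $\pi+\pi^2/8<5$.
\end{proof}

Let $\cN$ be the open $2\Delta^{-3}$-neighborhood of $Q$. Distinct points of $Q$ are at least $2\pi\Delta^{-2}$ apart. So for $t\in\cN$ there is a unique real number $[t]$ with $|[t]|<2\Delta^{-3}$ and $t-[t]\in Q$. It depends continuously on $t$, and $et\equiv e[t]$ modulo $2\pi$. Furthermore,
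\begin{equation}\label{eq:add}
[t+t']=[t]+[t']\qquad\text{whenever }t,\ t',\ t+t'\in\cN.
\end{equation}
Indeed, the difference of the two sides is less than $6\Delta^{-3}$ in absolute value, and lies in $(2\pi/h)\bZ$ for some positive integer $h\le\Delta^3$. From now on in this section, put
\[
r=(20\sqrt m\,\Delta^3)^{-1}.
\]

\begin{lemma}\label{lem:triangle}
Let $u,v,w\in M$ and $g_1,g_2,g_3\in K$ satisfy $|g_1u-v|<r$, $|g_2v-w|<2r$, and $|g_3u-w|<r$. Then $\tau(u,v,g_1)+\tau(v,w,g_2)-\tau(u,w,g_3)\in\cN$.
\end{lemma}

\begin{proof}
Put $a_0=g_2g_1u$, $a_1=g_2v$, $a_2=w$, $a_3=g_3u$, and $g=g_2g_1g_3^{-1}$. Then $ga_3=a_0$, and the expression in question is
\[
\tau(a_3,a_3,g)+\sum_{i\in\bZ/4}\im\langle a_i,a_{i+1}\rangle.
\]
Since $|a_0-a_3|<4r$, the first term is within $20\sqrt m\,r=\Delta^{-3}$ of $Q$ by Lemma~\ref{lem:key}. The sum is unchanged if $a_0$ is subtracted from every $a_i$. So its absolute value is at most $r\cdot3r+3r\cdot4r<\Delta^{-3}$.
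\end{proof}

\subsection{The width of a subvariety}

\begin{proposition}\label{prop:wide}
Let $Z\subset Y$ be an irreducible closed subvariety of dimension $k\ge1$. In any finite cover of $Z$ by open sets $U_i$ of diameter $<r$, some $2k+1$ of the sets have a common point.
\end{proposition}

\begin{proof}
We will trivialize $\cO_Y(e)$ over each $U_i$, as a topological line bundle, in such a way that all transition functions have continuous logarithms. A continuous section of $\cO_Y(e)$ over $U_i$ is the same as a continuous function on $M_i=M\cap\pi^{-1}(U_i)$ that transforms under $K$ by $\chi^e$.

Choose $v_i\in M_i$. For $v\in M_i$, the open set $K_i(v)=\{g\in K\mid|gv-v_i|<r\}$ is nonempty. Let $\rho_{i,v}$ be the probability measure on it whose density with respect to Haar measure is proportional to $r-|gv-v_i|$. Write $\tau_i(v,g)=\tau(v,v_i,g)$. If $U_i$ meets $U_j$, choose $g_{ij}\in K$ with $|g_{ij}v_i-v_j|<2r$, and put $\tau_{ij}=\tau(v_i,v_j,g_{ij})$. We take $g_{ii}=1$, so that $\tau_{ii}=0$. By Lemma~\ref{lem:triangle},
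\begin{equation}\label{eq:near}
\tau_i(v,g)+\tau_{ij}-\tau_j(v,g')\in\cN\qquad(v\in M_i\cap M_j,\ g\in K_i(v),\ g'\in K_j(v)).
\end{equation}
We may therefore define $\phi_i\colon M_i\to\bR/2\pi\bZ$ by choosing $g_0\in K_i(v)$ and setting
\[
\phi_i(v)=e\,\tau_i(v,g_0)+e\int[\tau_i(v,g)-\tau_i(v,g_0)]\,d\rho_{i,v}(g).
\]
If $g_0$ is replaced by $g_1$, the first term increases by $e[\tau_i(v,g_1)-\tau_i(v,g_0)]$. By \eqref{eq:add}, the second decreases by the same amount. So $\phi_i$ is well defined. It is continuous, since one $g_0$ serves for all nearby $v$ and the density vanishes on the boundary of $K_i(v)$. For $h\in K$, the substitution $g\mapsto gh^{-1}$ shows that $\phi_i(hv)=\phi_i(v)+e\arg\chi(h)$. Thus $\exp(\ri\phi_i)$ trivializes $\cO_Y(e)$ over $U_i$.

Using \eqref{eq:near}, and applying \eqref{eq:add} twice, we find that on $M_i\cap M_j$
\[
\phi_i(v)-\phi_j(v)=-e\,\tau_{ij}+e\iint[\tau_i(v,g)+\tau_{ij}-\tau_j(v,g')]\,d\rho_{i,v}(g)\,d\rho_{j,v}(g').
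\]
The first term is constant. The double integral is a continuous, $K$-invariant, \emph{real-valued} function of $v$. So the transition functions have continuous logarithms, as claimed.

The coboundary of these logarithms represents $c_1(\cO_Y(e)|_Z)$ by a \v{C}ech $2$-cocycle of the cover $\{U_i\}$, with values in the constant sheaf $\bZ$. Hence $c_1^k$ comes from the $2k$th \v{C}ech cohomology group of the same cover. If no $2k+1$ of the sets meet, that group is zero. But $c_1^k\ne0$, because $\cO_Y(e)$ is ample.
\end{proof}

\subsection{The degree of a subvariety}

The next proposition is a form of the familiar equality of degree and symplectic volume. We include a proof because the action on $M$ need not be locally free.

\begin{proposition}\label{prop:volume}
If $Z\subset Y$ is an irreducible closed subvariety of dimension $k\ge1$, then $\HC_{2k}(Z)\le(L^k\cdot Z)$.
\end{proposition}

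\begin{proof}
We prove the same bound for the spherical measure $\mathcal S^{2k}(Z)\ge\HC_{2k}(Z)$, defined in the same way but with radii tending to zero. By induction on $k$, proper closed subvarieties of $Z$ have $\mathcal S^{2k}$-measure zero. So we may replace $Z$ by a dense Zariski open subset $Z^\circ$ when computing this measure.

{\it Step 1: choice of $Z^\circ$.} Take a minimal closed $G$-stable subset of $E^{\sst}$ mapping onto $Z$. It is irreducible, since $G$ is connected and $\pi$ takes closed $G$-stable sets to closed sets. Its singular points and its orbits of nonmaximal dimension form a proper closed $G$-stable subset, whose image is a proper closed subset of $Z$. Remove this image and use generic smoothness. We obtain a smooth $G$-stable locally closed subvariety $Z'\subset E^{\sst}$ and a smooth surjection $\pi\colon Z'\to Z^\circ$ onto a smooth dense open subset of $Z$. All orbits in $Z'$ have the same dimension, so they are closed in $E^{\sst}$. Hence each fiber is a single orbit, and $M\cap\pi^{-1}(Z^\circ)\subset Z'$.

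{\it Step 2: local sections.} Let $v\in M\cap Z'$ and $y=\pi(v)$. Differentiating the equations of $M$ shows that the velocity $\dot v$ at $v$ of a smooth curve in $M$ satisfies
\begin{equation}\label{eq:tangent}
\im\langle\xi v,\dot v\rangle=0\qquad\text{for all }\xi\in\fk.
\end{equation}
In particular, $\fk v$ is isotropic and $\fg v=\fk v\oplus\ri\fk v$. Let $\fp\subset\fk$ be a complement to the stabilizer of $v$. Then $\fg=\fp_{\bC}\oplus\fg_w$ for $w=v$. As the orbit dimension is constant, this holds for all $w\in Z'$ near $v$. The functional $\zeta\mapsto\langle\zeta w,w\rangle-d\chi(\zeta)$ kills $\fg_w$, since $w$ is semistable. So $w\in M$ as soon as this functional kills $\fp$.

Put $w=\exp(\ri\xi)s_0(y')$, where $\xi\in\fp$ and $s_0$ is a local section of $Z'\to Z^\circ$ through $v$. At $(\xi,y')=(0,y)$, the derivative of the functional in $\xi$ is $-2\ri\operatorname{Re}\langle\zeta v,\xi v\rangle$, which is nondegenerate on $\fp$. By the implicit function theorem, $Z'\to Z^\circ$ has a smooth local section $s$ through $v$ with values in $M$.

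{\it Step 3: a Hermitian metric.} For $u\in T_yZ^\circ$, let $\tilde u\in T_vZ'$ be the lift that is orthogonal to $\fg v$. The map $u\mapsto\tilde u$ is complex linear, and $|\tilde u|$ defines a smooth Hermitian metric on $Z^\circ$. By \eqref{eq:tangent},
\begin{equation}\label{eq:lift}
ds(u)\in\tilde u+\fk v.
\end{equation}
Hence the fundamental form of this metric is $\eta=s^*\omega$, where $\omega=\frac{\ri}{2}\partial\bar\partial|v|^2$. A path in $Z^\circ$ can be lifted by local sections, and then corrected by a path in $K$ to remove the $\fk v$-component of its velocity. This gives a lift to $M$ of the same length. So the quotient distance is at most the Riemannian distance. The unit ball of $\bC^k$ has volume $\pi^k/k!$, and we conclude that
\[
\mathcal S^{2k}(Z^\circ)\le\int_{Z^\circ}(\eta/\pi)^k.
\]

{\it Step 4: curvature.} The formula $\|f\|^2(\pi(v))=|f(v)|^2\exp(-e|v|^2)$, for $v\in M$ and $f\in B_e$, defines a continuous metric on $\cO_Y(e)$. Where $f\ne0$, put $\Phi(v)=|v|^2-\frac1e\log|f(v)|^2$. The corresponding local weight on $L$ is $\varphi=\Phi\circ s$. For $v\in M$, the form $\partial\Phi$ kills $\fg v$. Together with \eqref{eq:lift} and the complex linearity of $u\mapsto\tilde u$, this gives $\partial\varphi=s^*\partial\Phi$. Applying $d$, we get $\frac{\ri}{2}\partial\bar\partial\varphi=\eta$. So $\eta/\pi$ is the Chern form of $L$ on $Z^\circ$.

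Pull the metric back to a resolution of $Z$. Its weights are continuous, and plurisubharmonic off a proper subvariety, so they are plurisubharmonic everywhere. The $k$th power of its curvature, in the sense of Bedford and Taylor \cite{BT}, is then a positive measure of total mass $(L^k\cdot Z)$. Over $Z^\circ$ this measure is $(\eta/\pi)^k$, which completes the proof.
\end{proof}

\begin{corollary}\label{cor:degree}
Put $\varepsilon=(320^2m^3\Delta^6)^{-1}$. Then $(L^k\cdot Z)\ge\varepsilon^k$ for every irreducible closed subvariety $Z\subset Y$ of dimension $k\ge1$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:width} and Proposition~\ref{prop:wide} give $r\le16k\HC_{2k}(Z)^{1/2k}$. By Proposition~\ref{prop:volume}, $(L^k\cdot Z)\ge(r/16k)^{2k}$. Finally, $k<m$.
\end{proof}

\subsection{Constructing semi-invariants}

\begin{lemma}\label{lem:index}
For each $y\in Y$ there are an integer $1\le q\le\Delta$, a homogeneous $f\in B_+$, and an element $u$ of degree $q$ in $B[1/f]$, such that $f$ and $u$ do not vanish at $y$.
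\end{lemma}

\begin{proof}
Let $Gv$ be the closed orbit over $y$, and choose $f$ with $f(v)\ne0$. Let $g$ be a semisimple element fixing $v$. After moving $v$ in its orbit, we may assume that $g\in T$. The weights occurring in $v$ are trivial on $g$, and some positive multiple of $\chi$ is a sum of such weights because $f(v)\ne0$. So $\chi(g)$ has order at most $\Delta$. Since $\chi$ kills unipotent elements, $\chi(G_v)$ is cyclic of some order $q\le\Delta$. Thus $gv\mapsto\chi(g)^q$ is a regular function on $Gv$. This orbit is closed in the affine variety $E_f$, so by reductivity the function extends to a semi-invariant $u$ on $E_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genthm}]
(a) We first adjoin two variables, so that $L$ is represented by an integral divisor. Let $X=\Proj B[t_1,t_2]$, where $t_1,t_2$ have degree one. This is a GIT quotient of the weighted projective space of $E\oplus\chi\oplus\chi$, with weights given by the central one-parameter subgroup. By Theorem~\ref{thm:fano}, there is a klt pair $(X,\Gamma)$ with $-(K_X+\Gamma)$ ample.

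The subvariety $Y=\{t_1=t_2=0\}$ has codimension two in $X$, and $\cO_X(1)$ is invertible away from it. Let $F_i$ be the prime divisor $\{t_i=0\}$. Computing on $X\setminus Y$, we see that $F_1\sim F_2$ and that $\rH^0(X;\cO(dF_1))=B[t_1,t_2]_d$. The divisor $F_1$ is ample and $\bQ$-Cartier, and its class restricts to $L$ on $Y$. Near $y\in Y$, the function $t_i^q/u$ from Lemma~\ref{lem:index} is an equation for $qF_i$. So the Cartier index of $F_i$ at each point of $X$ is at most $\Delta$.

We claim that $(F_1^k\cdot Z)\ge\varepsilon^k$ for every irreducible closed $Z\subset X$ of dimension $k$. This is trivial for $k=0$, and is Corollary~\ref{cor:degree} for $Z\subset Y$. Otherwise $Z\not\subset F_i$ for some $i$. Then $F_i\cdot Z$ is a nonzero effective cycle whose coefficients are at least $1/\Delta\ge\varepsilon$, and the claim follows by induction.

Now fix $y\in Y$, with $q$ as above. Let $d$ be the least multiple of $q$ greater than $3m^2/\varepsilon$. Then $d\le10^6m^5\Delta^6$. Since $\dim X\le m+1$ and $\binom{m+2}2\le3m^2$, Theorem~\ref{thm:AS} applies to $A=dF_1$. Put $\Theta=\Gamma+\Gamma'$, so that $A-K_X-\Theta$ is ample. Let $p\colon X'\to X$ be a log resolution of $(X,\Theta+F_1)$, and put
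\[
\mathcal F=p_*\cO_{X'}\big(K_{X'}+\lceil p^*(A-K_X-\Theta)\rceil\big).
\]
The Kawamata--Viehweg vanishing theorem, in its absolute and relative forms, gives $\rH^1(X;\mathcal F)=0$. As $\Theta$ is effective, $\mathcal F\subset\cO_X(A)$. Near $y$ the divisor $A$ is Cartier, and $\mathcal F$ is the product of $\cO_X(A)$ with the multiplier ideal of $(X,\Theta)$. So $y$ is an isolated point of the support of $\cO_X(A)/\mathcal F$. It follows that some element of $B[t_1,t_2]_d$ does not vanish at $y$. Setting $t_1=t_2=0$ proves (a).

(b) Put $\sigma=10^6m^5\Delta^6$, and let $f_1,\dots,f_s$ be a homogeneous basis of $B_1\oplus\dots\oplus B_\sigma$. By (a), they have no common zero on $E^{\sst}$. Let $\cL$ be the equivariant line bundle on $E$ defined by $\chi$, and let $d>m\sigma$. We apply Lemma~\ref{lem:koszul} on $E^{\sst}$ with $\cL'=\cL^d$. Its hypothesis follows from Lemma~\ref{lem:van}: if $j<m$ then $d-e_I\ge1$, and if $j\ge m$ then $j\ge\dim B$. So $B_d=\sum f_iB_{d-e_i}$, and $B$ is generated in degrees $\le m\sigma=(10m\Delta)^6$.
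\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{sec:proof}

Write $\theta=(\alpha,\beta,\gamma)$ and $\psi=(\lambda,\mu,\nu)$, and abbreviate the algebra and module to $B_\theta$ and $N$. The theorem is trivial if $\theta$ has size zero, so we assume that it does not.

Let $P=\bC^{a'}\otimes\bC^{b'}\otimes\bC^{c'}$, with its action of $G_0=\GL_{a'}\times\GL_{b'}\times\GL_{c'}$. Let $G_0^-$ be the lower triangular Borel subgroup. If a triple $\kappa$ has lengths at most $a',b',c'$, then Schur--Weyl duality gives
\begin{equation}\label{eq:hwv}
\bK_\kappa=\{f\in\bC[P]\mid f(gz)=\kappa(g)f(z)\text{ for all }g\in G_0^-,\ z\in P\}.
\end{equation}
This space of polynomials does not change when $a',b',c'$ increase. Multiplication of polynomials gives the algebra and module structures of \cite{SS}, by the usual identification of Borel semi-invariants with invariant sections over flag varieties.

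The weights of $P$ are the vectors $w_{ijk}=(\be_i,\be_j,\be_k)$. Let $\cW$ be the set of all of them, and let $\cW_0$ be the subset with $j\le b$ and $k\le c$.

\begin{lemma}\label{lem:minors}
Every minor of the matrix with columns $\cW_0$ has absolute value at most $H$.
\end{lemma}

\begin{proof}
The rows fall into three blocks. Take a nonsingular square submatrix. For each of its rows in the first block, choose a column with a $1$ in that row, subtract it from the other such columns, and expand along the row. What remains has $b_1\le b$ rows from the second block and $c_1\le c$ rows from the third. Within each block, the nonzero entries of a column consist of at most one $1$ and at most one $-1$. So both blocks are totally unimodular, and Laplace expansion bounds the determinant by $\binom{b_1+c_1}{b_1}\le H$.
\end{proof}

\begin{proposition}\label{prop:quiver}
If $\ell(\alpha)\le bc$, then $B_\theta\cong B(\chi)$ for some $G,E,\chi$ as in Theorem~\ref{genthm} with $m\le H^3$ and $\Delta\le H$.
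\end{proposition}

\begin{proof}
We use the standard quiver presentation of a flag variety. Put $a=bc$, take $(a',b',c')=(a,b,c)$, and let
\[
E=P\oplus\bigoplus_{i<a}\Hom(\bC^{i+1},\bC^i)\oplus\bigoplus_{j<b}\Hom(\bC^{j+1},\bC^j)\oplus\bigoplus_{k<c}\Hom(\bC^{k+1},\bC^k).
\]
The group is $G=\prod_{i\le a}\GL_i\times\prod_{j\le b}\GL_j\times\prod_{k\le c}\GL_k$. The central one-parameter subgroup that acts on each $\bC^i$ by $t^{a+1-i}$ has positive weights on $E$. Let $\chi$ be the product of $\prod_{i\le a}\det(g_i)^{\alpha_i-\alpha_{i+1}}$ and the corresponding characters for $\beta$ and $\gamma$.

The stabilizer of the three chains of coordinate projections is $G_0^-$, on which $\chi$ restricts to $\theta$. Evaluating at these chains gives a graded homomorphism $B(\chi)\to B_\theta$. It is injective because the chains have a dense orbit. Now apply the Cauchy formula at the vertices $1,\dots,a-1$ in turn. It shows that the functions on the first chain with the weight $\chi^d$ at those vertices form the $\GL_a$-module $\bS_{d\alpha}(\bC^a)\otimes\det^{-d\alpha_a}$, where $\bS$ denotes a Schur functor. The same holds for the other chains. Hence
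\[
B(\chi)_d\cong\big(\bC[P]\otimes\bS_{d\alpha}(\bC^a)\otimes\bS_{d\beta}(\bC^b)\otimes\bS_{d\gamma}(\bC^c)\big)^{G_0}.
\]
This has dimension $g_{d\theta}$, so the homomorphism is bijective.

We have $m\le a^2+a^3\le H^3$, since $H\ge bc+1$. To bound $\Delta$, take a set of weights of $E$, and first divide $X^*(T)$ by those coming from the three chains. This merely identifies some basis vectors within each chain. After relabeling the basis, the remaining relations are elements of $\cW_0$. So $\Delta\le H$ by Lemma~\ref{lem:minors}.
\end{proof}

For the module, we take $a',b'\ge b,c'\ge c$ large enough for both $\theta$ and $\psi$. Let $\supp(z)\subset\cW$ be the set of weights occurring in $z\in P$. The following criterion is well known; compare \cite{franz}.

\begin{lemma}\label{lem:HM}
Let $\kappa$ be a triple of size $s>0$ as in \eqref{eq:hwv}, and let $z\in P$. Then $f(z)\ne0$ for some $f\in\bK_{d\kappa}$ with $d>0$ if and only if $\kappa\in\cone(\supp(gz))$ for all $g\in G_0^-$.
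\end{lemma}

\begin{proof}
If $f(z)\ne0$, then some monomial of $f$ is nonzero at $gz$, so $\kappa\in\cone(\supp(gz))$. Suppose conversely that all such $f$ vanish at $z$. Let $v_\kappa$ be a lowest weight vector of weight $-\kappa$ in an irreducible $G_0$-module. Then $z^{\otimes s}\otimes v_\kappa$ lies in the null cone. By the Hilbert--Mumford criterion, some one-parameter subgroup $\xi$ drives it to zero. So does every conjugate of $\xi$ by the parabolic subgroup attached to $\xi$. That parabolic shares a maximal torus with $G_0^-$, so we may take $\xi=g^{-1}\xi_0g$ with $g\in G_0^-$ and $\xi_0$ diagonal. Then $s\langle\xi_0,w\rangle>\langle\xi_0,\kappa\rangle$ for all $w\in\supp(gz)$. If $\kappa$ were a nonnegative combination of these $w$, the coefficients would sum to $s$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $n\ge1$ and $S\subset\cW$. If $d\theta+\psi\in\cone(S)$ for one $d\ge3Hn$, then this holds for all $d\ge3Hn$, and $\theta\in\cone(S)$.
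\end{lemma}

\begin{proof}
Write $d\theta+\psi=u_0+u_1$, with $u_0\in\cone(S\cap\cW_0)$ and $u_1\in\cone(S\setminus\cW_0)$. Consider the coordinates with $j>b$ or $k>c$. They show that the coefficients of $u_1$ sum to at most $(n-\mu_1)+(n-\nu_1)<2n$.

Let $p$ be the linear map that replaces the indices $j$ and $k$ by $\min(j,b)$ and $\min(k,c)$. It fixes $\psi'=\psi-u_1=u_0-d\theta$. Therefore $\psi'=p(\psi)-p(u_1)$ is a linear combination of elements of $\cW_0$ in which the absolute values of the coefficients sum to less than $3n$.

By Carath\'eodory's theorem, $u_0\in\cone(S')$ for a linearly independent $S'\subset S\cap\cW_0$. Extend $S'$, inside $\cW_0$, to a basis of the span of $\cW_0$. By Cramer's rule and Lemma~\ref{lem:minors}, each coordinate function for this basis is a positive multiple of a functional $\phi$ that takes integer values in $[-H,H]$ on $\cW_0$. Thus $\phi(\theta)\in\bZ$ and $|\phi(\psi')|<3Hn$. So whether $\phi(d'\theta+\psi')$ is positive, zero, or negative does not depend on $d'\ge3Hn$. It follows that $d'\theta+\psi'\in\cone(S')$ for all such $d'$. Adding $u_1$ gives the first claim, and letting $d'\to\infty$ gives the second.
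\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
If $\ell(\alpha)>bc$, then $\bS_{d\alpha}(\bC^b\otimes\bC^c)=0$ for $d>0$, so $B_\theta=\bC$. Otherwise (a) follows from Proposition~\ref{prop:quiver} and Theorem~\ref{genthm}, since $(10m\Delta)^6\le D$.

For (b) and (c) we may assume that $n\ge1$. The dominant weights $d\theta+\psi$ with $d\ge1$ all determine the same parabolic subgroup $\Pi\supset G_0^-$. Let $X=\bP(P)\times G_0/\Pi$. By the Borel--Weil theorem, each triple $\kappa$ that extends to a character of $\Pi$ gives an equivariant line bundle $\cL(\kappa)$ on $X$. Restriction to the base flag identifies its invariant sections with \eqref{eq:hwv}. This applies to $\theta$ and to $d\theta+\psi$, and $\cL(d\theta+\psi)$ is ample for $d\ge1$.

By Lemmas~\ref{lem:HM} and~\ref{lem:cone}, the semistable locus $U$ of $\cL(d\theta+\psi)$ is the same for all $d\ge3Hn$, and is contained in that of $\cL(\theta)$. The ring $B_{d\theta+\psi}$ has rational singularities \cite[\S4.1]{SS}. So Lemma~\ref{lem:van} gives
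\[
\rH^0(U;\cL(d\theta+\psi))^{G_0}=N_d,\qquad\rH^j(U;\cL(d\theta+\psi))^{G_0}=0\qquad(j\ge1,\ d\ge3Hn).
\]
Let $f_1,\dots,f_s\in B_\theta$ be homogeneous of positive degrees $e_i$, with no common zero on $\Proj B_\theta$. They have no common zero on $U$, and Lemma~\ref{lem:koszul} gives
\begin{equation}\label{eq:gen}
N_d=\sum_if_iN_{d-e_i}\qquad\text{for }d\ge3Hn+e_1+\dots+e_s.
\end{equation}

In the situation of (c), we have $B_\theta=\bC[t]$, and we take the single element $t$. Then $t\colon N_d\to N_{d+1}$ is surjective for $d\ge3Hn$. It is injective because $\bC[P]$ is a domain. This proves (c).

For (b), if $B_\theta=\bC$ then $U$ is empty and $N_d=0$ for $d\ge3Hn$. Otherwise, take $m$ and $\Delta$ from Proposition~\ref{prop:quiver}, and put $\sigma=10^6m^5\Delta^6$. In each degree from $1$ to $\sigma$, choose $m$ general elements of $B_\theta$. Since $\dim\Proj B_\theta<m$, they have the same zero locus as all elements of that degree. By Theorem~\ref{genthm}(a), the chosen elements together have no common zero. Their degrees sum to at most $m\sigma^2\le D^2$, so \eqref{eq:gen} proves (b).
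\end{proof}

\section{Proof of Theorem~\ref{lowerthm}}\label{sec:lower}

Take real numbers $x_1<\dots<x_{b_1}$ and $y_1<\dots<y_{c_1}$, with $b_1\le b$ and $c_1\le c$. The {\bf level} of the cell $(j,k)$ of a $b_1\times c_1$ matrix is $x_j+y_k$. The {\bf margins} of a matrix are its row sums, its column sums, and its sums over each level. Let $I_{jk}$ consist of the cell $(j,k)$ and all cells of strictly smaller level. Define
\[
\theta_{jk}=\big((1^{|I_{jk}|}),\ \text{row counts of }I_{jk},\ \text{column counts of }I_{jk}\big),\qquad\theta(A)=\sum_{j,k}A_{jk}\theta_{jk}.
\]
The next lemma is a variant of the constructions in \cite{manivel,vallejo}, in which we make use of ties between levels.

\begin{lemma}\label{lem:count}
Let $A$ be a nonnegative rational matrix with integer margins. Then $\theta(A)$ is a triple of partitions, and $g_{\theta(A)}$ is the number of nonnegative integer matrices with the same margins as $A$.
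\end{lemma}

\begin{proof}
Grade $\bC^{b_1}\otimes\bC^{c_1}$ by level, and let $C_1,C_2,\dots$ be the graded pieces in increasing order. Let $m_t$ be the sum of $A$ over the $t$th level, and put $n_t=\sum_{s>t}m_s$. Write $\theta(A)=(\alpha,\beta,\gamma)$. Then $\alpha$ is the partition whose $t$th block, of length $\dim C_t$, is $(n_t+m_t,n_t,\dots,n_t)$. So the lowest graded piece of $\bS_\alpha(\bC^{b_1}\otimes\bC^{c_1})$ is
\[
\bigotimes_t(\det C_t)^{n_t}\otimes\Sym^{m_t}(C_t).
\]
The weight $(\beta,\gamma)$ is the weight of $\bigotimes_t(\det C_t)^{n_t}$ plus the row and column sums of $A$. Its degree is that of the lowest piece. Hence its whole weight space lies in that piece, and has a monomial basis indexed by the matrices in the statement. The raising operators of $\GL_{b_1}\times\GL_{c_1}$ strictly decrease the degree, so this space consists of highest weight vectors. Applying this to an integral multiple of $A$ shows that $\beta$ and $\gamma$ are partitions. Applying it to $A$ gives the count.
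\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowerthm}]
Put $l=\lfloor c/8\rfloor$, $q=\lfloor b/(4l)\rfloor$, and $h=q^l$. Then $l\ge c/16$ and $q\ge\max(2,b/c)$, so
\[
H\le(6b/c)^c\le q^{4c}\le h^{64}.
\]
In what follows, $i$ runs over $0,\dots,2l$ and subscripts are read modulo $2l+1$. Put $u_i=q^{\min(i,2l-i)}$. Let $r_i,s_i$ be the coprime positive integers with $r_iu_i=s_iu_{i+1}$. Thus $(r_i,s_i)$ is $(q,1)$ for $i<l$, is $(1,q)$ for $l\le i<2l$, and is $(1,1)$ for $i=2l$. Put $\delta_i=1/(r_iu_i)$, $X_i=3i$, and $Y_i=3(2l+1)i$.

The $i$th group of $x$'s is the union of the two progressions
\[
X_i+p\delta_i\quad(0\le p\le r_i),\qquad X_i+p\delta_{i-1}\quad(0\le p\le s_{i-1}).
\]
Both run from $X_i$ to $X_i+1/u_i$. They share only their endpoints, since one of $r_i,s_{i-1}$ is $1$. The $i$th group of $y$'s is $\{Y_i,Y_i+\delta_i\}$. In all there are $2l(q+1)+2\le b$ rows and $4l+2\le c$ columns. The level of a cell determines the groups of its row and its column. So each of the levels
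\begin{equation}\label{eq:levels}
X_i+Y_i+p\delta_i\quad(1\le p\le r_i),\qquad X_i+Y_{i-1}+p\delta_{i-1}\quad(1\le p\le s_{i-1})
\end{equation}
has exactly two cells, one in each column of a group.

Consider a real matrix that is supported on these levels and has zero margins. On each level it is determined by its entry in the left column. The row sums vanish if and only if, for each $i$, this entry is a constant $z_i$ on the first family in \eqref{eq:levels} and is $-z_i$ on the second. The column sums then vanish if and only if $r_iz_i=s_iz_{i+1}$. So such matrices form a line, spanned by the integer matrix $Z$ given by $z_i=u_i$. The largest entry of $Z$ is $h$ and the smallest is $-h$. The two lowest levels are $\{(1,1)\}$ and $\{(1,2),(2,1)\}$, and $Z_{12}=-1$.

By Lemma~\ref{lem:count}, if $A$ is supported on the levels \eqref{eq:levels}, then $g_{\theta(A)}$ is the number of $s\in\bR$ for which $A+sZ$ is nonnegative and integral. In each part we take $(\alpha,\beta,\gamma)=\theta(A)$ for a suitable $A$.

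(a) Let $A$ be $1$ where $Z<0$, and $0$ elsewhere. Then $dA+sZ$ is nonnegative and integral exactly when $s$ is an integer in $[0,d/h]$.

(b) Let $A$ be the entrywise fractional part of $Z/h$, which has integer margins. It vanishes where $Z=\pm h$, so $dA+sZ\ge0$ forces $s=0$. The matrix $dA$ is integral exactly when $h$ divides $d$.

(c) Take the matrix from (a) and change its $(1,2)$ entry to $0$. Let $E_{12}$ be the matrix unit, so that $\theta(kE_{12})=((k,k),(2k),(k,k))$. Then $dA+kE_{12}+sZ$ is nonnegative and integral exactly when $s$ is an integer in $[0,\min(k,d/h)]$. The case $k=0$ and Theorem~\ref{mainthm}(c) show that $\theta(A)$ is stable.
\end{proof}

\section{Remarks and complements}\label{sec:rmk}

\subsection{Invariants of tensors}

In the examples above, $\alpha$ may have on the order of $bc$ parts. Corollary~\ref{tensorcor} shows that the generation degree of $B_{\alpha,\beta,\gamma}$ can be exponential in $\ell$ even when all three partitions have $\ell$ parts. Its lower bound uses an array of Kravtsov \cite{kravtsov}, which Franks and Reichenbach \cite{FR} applied to weight margins of tensors.

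\begin{proof}[Proof of Corollary~\ref{tensorcor}]
Let $\GL_\ell^3$ act on $E=\bC^\ell\otimes\bC^\ell\otimes\bC^\ell$, and let $\chi$ be the product of the three determinants. The invariant ring is $B(\chi)=B_{(1^\ell),(1^\ell),(1^\ell)}$, with degrees multiplied by $\ell$. Lemma~\ref{lem:minors} gives $\Delta\le4^\ell$, so the upper bound follows from Theorem~\ref{genthm}.

For the lower bound, let $p$ be the array whose nonzero entries are
\[
p_{1,1,1}=2^{1-\ell},\qquad p_{i,1,i}=p_{i,i,1}=2^{i-\ell-1},\qquad p_{i-1,i,i}=1-2^{i-\ell-1}\qquad(2\le i\le\ell).
\]
Each of its $3\ell$ slices sums to $1$, and no two cells of its support agree in two coordinates. So the tensor $z=(\sqrt{p_{ijk}})$ lies in $M$, and is semistable. Hence some generator, say in $B(\chi)_d$, is nonzero at $z$. One of its monomials has an exponent array $A$ that is supported within the support of $p$, and all slice sums of $A$ equal $d$. These equations give $A_{i,1,i}=A_{i,i,1}=d-A_{i-1,i,i}$, then $2A_{\ell,1,\ell}=d$ and $2A_{i,1,i}=A_{i+1,1,i+1}$ for $2\le i<\ell$. So $A=dp$, and $2^{\ell-1}$ divides $d$.
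\end{proof}

Repeating weights does not change $\Delta$. So the invariants of $s$-tuples of tensors are generated in degrees $\le\ell(10s\ell^34^\ell)^6$. For $s$-tuples of cubic forms in $\ell$ variables, Hadamard's inequality gives $\Delta\le3^\ell$, and the $\SL_\ell$-invariants are generated in degrees $\le\ell(10s\ell^33^\ell)^6$. These match the lower bounds of \cite{DM2} up to the constant in the exponent.

\subsection{Littlewood--Richardson coefficients}

Let $\alpha,\beta,\gamma$ have at most $\ell$ parts, with $|\alpha|=|\beta|+|\gamma|$. Replace $P$ in \eqref{eq:hwv} by $U\otimes(V\oplus W)$, where $U,V,W$ have dimension $\ell$. The resulting algebra has the Littlewood--Richardson coefficients $c^{d\alpha}_{d\beta,d\gamma}$ as its Hilbert function, as in \cite[\S4.2]{SS}. The weights now form the incidence matrix of a bipartite graph, which is totally unimodular. The proof of Proposition~\ref{prop:quiver} therefore gives $\Delta=1$ and $m\le3\ell^3$. By Theorem~\ref{genthm}, this algebra is generated in degrees $\le(30\ell^3)^6$, a polynomial in the number of parts.

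\end{document}
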